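\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cl}[theorem]{Claim}
\def\area{\operatorname{Area}}
\def\per{\operatorname{Per}}
\def\conv{\operatorname{conv}}
\def\dist{\operatorname{dist}}
\def\disc{\operatorname{disc}}
\def\ex{\operatorname{ex}}
\def\re{\operatorname{Re}}
\def\PP{{\bf P}}
\def\RR{{\bf R}^2}
\def\ZZ{{\bf Z}^2}
\def\la{\lambda}
\def\de{\delta}
\def\al{\alpha}
\def\si{\sigma}
\def\eps{\varepsilon}

\title{The remainder term in Jarn\'{\i}k's problem\\ for arbitrary norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How far is the least perimeter of a convex lattice $n$-gon from its asymptotic value $\al n^{3/2}$? For every norm, symmetric or not, we show that the difference is $O(n^{(1+\Theta)/2+\eps})$ and $\Omega_\pm(n^{3/4-\eps})$, where $\Theta$ is the supremum of the real parts of the zeros of the Riemann zeta function. For most norms the exponent $(1+\Theta)/2$ is exact. We also find, up to a logarithm, the worst-case rate at which the minimizers approach their limit shape.
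\end{abstract}

\section{Introduction}

How accurately can one predict the length of the shortest convex lattice $n$-gon? Jarn\'{\i}k \cite{jar} showed that the largest number of lattice points on a strictly convex closed curve of Euclidean length $\ell$ is $3(2\pi)^{-1/3}\ell^{2/3}+O(\ell^{1/3})$. For polygons this says that the least perimeter is $\frac{\sqrt{6\pi}}9n^{3/2}+O(n)$. This paper is about the true size of the remainder, for an arbitrary norm.

Fix a compact convex set $D\subset\RR$ with the origin in its interior, and put $\|x\|_D=\min\{t\ge0:x\in tD\}$. We assume no symmetry, smoothness or strict convexity. The $D$-perimeter $\per Q$ of a convex polygon $Q$ is the sum of the norms of its edge vectors, taken anticlockwise. Let $L_n(D)$ be the least $D$-perimeter of a convex polygon with exactly $n$ vertices, all in $\ZZ$.

Prodromou \cite{pro}, for symmetric $D$, and B\'ar\'any and Enriquez \cite{be}, for all $D$, proved that $n^{-3/2}L_n(D)$ has a limit $\al(D)>0$ and that the minimizers have a limit shape. The proof in \cite{be} uses compactness and gives no rates. Thus it shows that
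\[
r_n(D)=L_n(D)-\al(D)n^{3/2}
\]
is $o(n^{3/2})$. (The introduction of \cite{be} quotes the Euclidean remainder as $O(n^{3/4})$. Jarn\'{\i}k's estimate corresponds to $O(n)$, and we know of no proof of the stronger bound; see Section~\ref{sec:ex}.)

Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of $\zeta(s)$. We write $a_n=\Omega_\pm(b_n)$ if $\limsup a_n/b_n>0$ and $\liminf a_n/b_n<0$.

\begin{theorem}\label{th:main}
The following hold for every $D$ and every $\eps>0$.
\begin{itemize}
\item[(i)] $r_n(D)=O(n^{(1+\Theta)/2+\eps})$. Moreover, for some $c>0$,
\[
r_n(D)=O\big(n\exp(-c(\log n)^{3/5}(\log\log n)^{-1/5})\big).
\]
\item[(ii)] $r_n(D)=\Omega_\pm(n^{3/4-\eps})$. If the Riemann hypothesis is true, then $r_n(D)=\Omega_\pm(n^{3/4})$.
\end{itemize}
\end{theorem}

So under the Riemann hypothesis the exponent of the remainder is exactly $3/4$ for every norm. The recent preprint \cite{oai} proves that $\zeta(s)\neq0$ for $\re s>7/8$. With that theorem, (i) gives
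\[
L_n(D)=\al(D)n^{3/2}+O(n^{15/16+\eps}),
\]
and Jarn\'{\i}k's $O(\ell^{1/3})$ becomes $O(\ell^{7/24+\eps})$. Nothing else in this paper depends on \cite{oai}. For most norms, (i) is sharp whatever the value of $\Theta$.

\begin{theorem}\label{th:most}
There is a dense $G_\de$ set of bodies $D$ (in the Hausdorff metric), containing the square $[-1,1]^2$, such that $r_n(D)=\Omega_\pm(n^{(1+\re\rho)/2})$ for every nontrivial zero $\rho$ of $\zeta$. For each of these bodies, the Riemann hypothesis holds if and only if $r_n(D)=O(n^{3/4+\eps})$ for all $\eps>0$.
\end{theorem}

If the Riemann hypothesis is false, we do not know whether the exponent is $(1+\Theta)/2$ for every single norm. Nor can we remove $\eps$ from (ii) for all norms unconditionally.

The closest result of this kind is due to Bureaux and Enriquez \cite{bue}, who showed that the Riemann hypothesis is equivalent to an estimate for the \emph{number} of convex lattice chains. Like them, we use a Mellin integral with $\zeta(s)$ in the denominator. Primitive lattice points in convex domains have been studied with the same tool when the boundary is smooth and curved \cite{hn,zhai}, and Nowak \cite{now} obtained a lower bound for ellipses. For polygons the error in the plain count of primitive points can exceed the order of the perimeter \cite{bmnr}. The perimeter of a minimizer turns out to be a smoothed count, and this is why we need no hypothesis on $D$.

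\section{Results and notations}

Adding a linear function to the norm changes no perimeter, since the edges of a polygon sum to zero. We choose the linear function as follows.

\begin{prop}\label{pr:K}
There is exactly one $p\in\RR$ such that $K=\{x:\|x\|_D+p\cdot x\le1\}$ is bounded and has its centre of gravity at the origin.
\end{prop}

\begin{proof}
Let $\omega=(\cos\varphi,\sin\varphi)$. The vectors $p$ with $\|\omega\|_D+p\cdot\omega>0$ for all $\varphi$ form a bounded open convex set, on which
\[
\area K=\frac12\int_0^{2\pi}(\|\omega\|_D+p\cdot\omega)^{-2}\,d\varphi .
\]
This function of $p$ has positive definite Hessian. It tends to infinity at the boundary, because a Lipschitz function with a zero has non-integrable inverse square. So it has exactly one critical point. Its gradient is $-3\int_Kx\,dx$.
\end{proof}

This is Santal\'o's classical argument, and $-p$ is the Santal\'o point of the polar of $D$. The body $C=(\area K)^{-1/2}K$ solves the variational problem of \cite[Theorem 1.1]{be}. From now on $\|\cdot\|$ means $\|\cdot\|_K$.

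Let $\PP$ be the set of primitive vectors of $\ZZ$, and put
\[
\kappa=\frac6{\pi^2}\area K,\qquad \la=\la_n=\sqrt{n/\kappa},\qquad
\al(D)=\frac2{3\sqrt\kappa}=\frac{\pi\sqrt6}{9\sqrt{\area K}},
\]
\[
F(u)=\sum_{v\in\PP}(u-\|v\|)_+,\qquad \Delta(u)=F(u)-\frac\kappa3u^3 .
\]
The next theorem shows in particular that this $\al(D)$ is the limit mentioned above, since $\Delta(u)=o(u^3)$.

\begin{theorem}\label{th:two}
$0\le r_n(D)+\Delta(\la_n)\le O(n^{1/2}\log^2n)$.
\end{theorem}

Let $P_n$ be any minimizer, translated so that the leftmost of its lowest vertices is the origin. Let $E_n$ be its set of edge vectors and $C_n=\conv E_n$. For $0\le t\le2\pi$ let $C(t)=\{x\in C:0\le\arg x<t\}$, and define
\[
P=\conv\Big\{\frac\pi{\sqrt6}\int_{C(t)}x\,dx:\ 0\le t\le2\pi\Big\}.
\]
The following two theorems give rates in Theorems 2.2 and 2.3 of \cite{be}. Here $\dist$ is the Hausdorff distance.

\begin{theorem}\label{th:C}
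There is $A=A(D)$ such that every edge of $P_n$ has norm at most $\la+A\log n$, and every $v\in\PP$ with $\|v\|\le\la-A\log n$ is the direction of an edge. Moreover, $\dist((\area C_n)^{-1/2}C_n,C)=O(n^{-1/2}\log n)$.
\end{theorem}

\begin{theorem}\label{th:P}
$\dist(n^{-3/2}P_n,P)=O(n^{-1/2}\log n)$. For the square, the bound cannot be replaced by $o(n^{-1/2})$.
\end{theorem}

The proofs have three ingredients.
\begin{itemize}
\item The sum of a set of edges can be corrected cheaply by exchanging vectors near the boundary of $\la K$ (Section~\ref{sec:exch}). This gives the three theorems just stated.
\item Convexity alone controls the Dirichlet series $Z(s)=\sum_{z\ne0}\|z\|^{-s}$ well enough to bound $\Delta$ (Section~\ref{sec:upper}).
\item For no convex body can $Z$ cancel all the zeros of $\zeta$ near the critical line (Section~\ref{sec:poles}).
\end{itemize}

We write $B$ for the Euclidean unit disc and $|x|$ for the Euclidean norm, and fix $d_1,d_2>0$ with $d_1|x|\le\|x\|\le d_2|x|$. Constants in $O$ and $\ll$ may depend on $D$ and on fixed parameters such as $\eps$ and $\de$. The number $n$ is assumed large, and $s=\si+it$.

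\section{Auxiliary lemmas}

For a convex set $Q$ with $0\in Q\subset MB$ and $M\ge2$, we have the standard estimates
\begin{align}
|Q\cap\ZZ|&=\area Q+O(M),\label{eq:z}\\
|Q\cap\PP|&=\frac6{\pi^2}\area Q+O(M\log M),\label{eq:p}\\
\sum_{v\in Q\cap\PP}v&=\frac6{\pi^2}\int_Qx\,dx+O(M^2\log M).\label{eq:v}
\end{align}
The first, and its analogue for $\sum z$ with error $O(M^2)$, come from comparing lattice points with unit squares. M\"obius inversion over $d\le M$ gives the other two. By \eqref{eq:z}, for $1\le h\le\la$,
\begin{equation}\label{eq:shell}
\big|\{z\in\ZZ:\la-h\le\|z\|\le\la+h\}\big|\ll\la h .
\end{equation}

The next lemma is a weak form of a theorem of Erd\H os \cite{erd}. A \emph{$k$-block} is a product of two sets of $k$ consecutive integers.

\begin{lemma}\label{le:erd}
If $\la$ is large and $k\ge\log\la$, then every $k$-block in $[-\la^2,\la^2]^2$ has at most $0.46k^2$ points outside $\PP$.
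\end{lemma}

\begin{proof}
The primes $\ell\le k$ account for at most $\sum_{\ell\le k}(k/\ell+1)^2\le0.453k^2+O(k\log k)$ points. An integer $x$ with $0<|x|\le\la^2$ has at most $2k/\log k$ prime factors larger than $k$, and each of them divides $y$ for at most one point $(x,y)$ of the block. So the larger primes account for at most $k+2k^2/\log k$ points.
\end{proof}

Write $\disc(f)=\sum_{z\in\ZZ}f(z)-\int_{\RR}f$.

\begin{lemma}\label{le:trap}
Let $f$ be a Lipschitz function vanishing outside $[-U,U]^2$, where $U\ge1$. Suppose that on every horizontal and every vertical line, the derivative of $f$ along the line has total variation at most $M$. Then $\disc(f)\ll UM$.
\end{lemma}

\begin{proof}
In one variable, $\sum g(m)-\int g=-\frac12\int B_2(\{x\})\,dg'(x)$, where $B_2$ is the second Bernoulli polynomial. Apply this on the $O(U)$ horizontal lattice lines that meet the support, and then on all vertical lines.
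\end{proof}

Put
\[
G(u)=\sum_{z\in\ZZ\setminus\{0\}}(u-\|z\|)_+,\qquad R(u)=G(u)-\frac{\area K}3u^3 .
\]
Fix $u_0>0$ such that $G=0$ on $[0,u_0]$.

\begin{cl}\label{cl:R}
$R(u)\ll\min(u,u^3)$ for $u>0$, and $R'(u)\ll\min(u,u^2)$ almost everywhere.
\end{cl}

\begin{proof}
This is clear for bounded $u$. On any line, $(u-\|x\|)_+$ is the positive part of a concave $d_2$-Lipschitz function, so its derivative has variation at most $4d_2$. Its integral over the plane is $u^3\area K/3$. Now Lemma~\ref{le:trap} bounds $R$, and \eqref{eq:z} bounds $R'$.
\end{proof}

\section{Exchanging edges}\label{sec:exch}

An exchange of edges was used in \cite[Lemma 3.3]{be}. We need exchanges that take place in a thin shell and change the sum by a prescribed vector.

\begin{lemma}\label{le:exch}
There is $c_0>0$ with the following property. Let $\la$ be large and $2d_2\log\la\le h\le\sqrt\la$. Let $W\subset\ZZ$ and $q\in\ZZ$ satisfy $|W|\le c_0\la h$ and $|q|\le c_0\la$. Then there are four distinct vectors $a_1,a_2,b_1,b_2\in\PP\setminus W$ such that $b_1+b_2-a_1-a_2=q$ and
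\begin{equation}\label{eq:ab}
\la-2h<\|a_i\|<\la<\|b_i\|<\la+2h .
\end{equation}
\end{lemma}

\begin{proof}
By a \emph{pair} we mean $(a,b)\in\PP^2$ satisfying the inequalities \eqref{eq:ab}. Its \emph{difference} is $b-a$.

Let $d\in\ZZ$ with $|d|\le\la/(2d_2)$ and $\|d\|>2h$, and let $y$ run along the curve $\|y\|=\la-h$. When $y$ is a positive multiple of $d$, we have $\|y+d\|=\la-h+\|d\|>\la+h$. When $y$ is a negative multiple of $d$, we have $\|y+d\|=\la-h-\|{-d}\|<\la$. Hence some $y$ on the curve has $\|y+d\|=\la+h$.

Take a $k$-block all of whose points are at Euclidean distance less than $k$ from $y$, where $k=\lfloor h/d_2\rfloor\ge\log\la$. Apply Lemma~\ref{le:erd} to this block and to its translate by $d$. For at least $0.08k^2$ points $a$ of the block, both $a$ and $a+d$ are primitive, and then $(a,a+d)$ is a pair. So there are $\gg h^2$ pairs with difference $d$.

Call $d$ \emph{good} if at least three pairs with difference $d$ avoid $W$. By \eqref{eq:shell}, only $O(|W|\la h)$ pairs meet $W$. Therefore the number of $d$ with $|d|\le\la/(2d_2)$ that are not good is
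\[
O(|W|\la/h+h^2)=O(c_0\la^2+\la).
\]
If $c_0$ is small, there is thus a $d$ with $|d|\le\la/(4d_2)$ such that $d$ and $q-d$ are both good. Choose a pair $(a_1,b_1)$ with difference $d$ that avoids $W$. Of three pairs with difference $q-d$ that avoid $W$, at most one contains $a_1$ and at most one contains $b_1$. Take a remaining one as $(a_2,b_2)$.
\end{proof}

Call $E\subset\ZZ\setminus\{0\}$ an \emph{$n$-set} if it has $n$ elements, no one a positive multiple of another. Write $\Sigma E$ for its sum. The edge sets of convex lattice $n$-gons are exactly the $n$-sets with $\Sigma E=0$: one places the vectors end to end in order of argument. Let $e^*$ be the primitive vector in the direction of $e$, and put
\[
E^*=\{e^*:e\in E\},\qquad V=\PP\cap\la K,\qquad W(E)=(V\setminus E)\cup(E^*\setminus V).
\]

\begin{lemma}\label{le:close}
Fix $A>0$. Let $E$ be an $n$-set with $|W(E)|\le A\la\log\la$ and $|\Sigma E|\le A\la^2\log\la$. Then
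\[
L_n(D)\le\sum_{e\in E}\|e\|+O_A\big((1+|\Sigma E|/\la)\log\la\big).
\]
\end{lemma}

\begin{proof}
Write $-\Sigma E=q_1+\dots+q_m$ with $q_j\in\ZZ$, $|q_j|\le c_0\la$ and $m\ll1+|\Sigma E|/\la$. Take $h=A_1\log\la$, with a constant $A_1\ge2d_2$ so large that $|W(E)|+4m\le c_0\la h$.

For $j=1,\dots,m$, apply Lemma~\ref{le:exch} with $q=q_j$ and $W=W(E)$, where $E$ is the current set. By the definition of $W(E)$, we have $a_1,a_2\in E$ and $b_1,b_2\notin E^*$. So replacing $a_1,a_2$ by $b_1,b_2$ gives an $n$-set again. The step adds $q_j$ to the sum, four points to $W(E)$, and less than $8h$ to the total norm. After $m$ steps the sum is zero.
\end{proof}

\section{Proof of Theorem~\ref{th:two}}

Define the \emph{excess} of an $n$-set by
\[
\ex(E)=\sum_{e\in E}(\|e\|-\|e^*\|)+\sum_{v\in E^*\triangle V}\big|\,\|v\|-\la\,\big| .
\]
Since $F(\la)=\sum_{v\in V}(\la-\|v\|)$ and $n=\kappa\la^2$,
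\begin{equation}\label{eq:ex}
\sum_{e\in E}\|e\|=n\la-F(\la)+\ex(E)=\al(D)n^{3/2}-\Delta(\la)+\ex(E).
\end{equation}
The excess is non-negative, which gives the lower bound.

For the upper bound, let $E$ consist of $n$ shortest primitive vectors. By \eqref{eq:p}, the set $W(E)=E\triangle V$ has $O(\la\log\la)$ elements, all of norm $\la+O(\log\la)$. Hence $\ex(E)\ll\la\log^2\la$. The centre of gravity of $K$ is the origin, so \eqref{eq:v} gives $|\Sigma V|\ll\la^2\log\la$, and then $|\Sigma E|\ll\la^2\log\la$ too. By Lemma~\ref{le:close}, $L_n(D)\le\sum_{e\in E}\|e\|+O(\la\log^2\la)$, and \eqref{eq:ex} completes the proof.\qed

\section{The shape of the minimizers}

By \eqref{eq:ex} and Theorem~\ref{th:two}, $\ex(E_n)\ll\la\log^2\la$. In particular, every edge has norm $O(\la\log^2\la)$.

\begin{cl}\label{cl:W}
$|E_n^*\triangle V|\le|W(E_n)|\ll\la\log\la$.
\end{cl}

\begin{proof}
A point of $W(E_n)$ either lies in $E_n^*\triangle V$ or equals $e^*$ for a non-primitive edge $e$. By \eqref{eq:shell}, only $O(\la\log\la)$ lattice points have norm within $\log\la$ of $0$ or of $\la$. Every other point of $W(E_n)$ contributes at least $\log\la$ to the excess. The first inequality holds because $V\setminus E_n^*\subset V\setminus E_n$.
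\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
By \eqref{eq:p} and Claim~\ref{cl:W}, there are $a,b\in\PP\setminus W(E_n)$ with
\[
\la-O(\log\la)\le\|a\|\le\la<\|b\|\le\la+O(\log\la).
\]
Thus $a\in E_n$ and $b\notin E_n^*$.

Let $e\in E_n$. Replace $e$ by $b$ and apply Lemma~\ref{le:close} to the resulting $n$-set, whose sum is $b-e$. As $P_n$ is a minimizer,
\[
\|e\|\le\|b\|+O\big((1+\|e\|/\la)\log\la\big),
\]
and so $\|e\|\le\la+O(\log\la)$. Next let $v\in V\setminus E_n^*$. Replacing $a$ by $v$ gives in the same way $\|a\|\le\|v\|+O(\log\la)$. This proves the first statement.

Since $\Sigma E_n=0$, the set $C_n$ contains the origin, and therefore contains $E_n^*$. By Lemma~\ref{le:erd}, every point of $\la K$ is within distance $O(\log\la)$ of a primitive vector of norm at most $\la-A\log n$. Hence $\dist(C_n,\la K)\ll\log\la$. It follows that $\area C_n=\la^2\area K+O(\la\log\la)$, and we obtain the second statement by rescaling.
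\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:P}]
Let $P_n(t)$ be the sum of the edges with argument in $[0,t)$. Then $P_n=\conv\{P_n(t):0\le t\le2\pi\}$. The point $P_n(t)$ differs from the sum of the vectors of $V$ with argument in $[0,t)$ by at most
\[
\sum_{e\in E_n}|e-e^*|+\sum_{v\in E_n^*\triangle V}|v|\ll\la^2\log\la ,
\]
by the bound on the excess, Claim~\ref{cl:W} and Theorem~\ref{th:C}. The corresponding sector of $\la K$ splits into at most two convex sectors. So \eqref{eq:v} gives, uniformly in $t$,
\[
P_n(t)=n^{3/2}\frac\pi{\sqrt6}\int_{C(t)}x\,dx+O(n\log n).
\]
Taking convex hulls proves the upper bound. The statement about the square is proved in Section~\ref{sec:ex}.
\end{proof}

\section{Bounding $\Delta$}\label{sec:upper}

By Theorem~\ref{th:two}, part (i) of Theorem~\ref{th:main} follows from the corresponding bounds for $\Delta$. We begin with the second one. M\"obius inversion gives $F(\la)=\sum_d\mu(d)\,d\,G(\la/d)$, and so
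\[
\Delta(\la)=\sum_{d\ge1}\mu(d)g(d),\qquad g(x)=xR(\la/x).
\]
By Claim~\ref{cl:R}, $g(x)\ll\min(\la,\la^3/x^2)$ and $g'(x)\ll\min((\la/x)^2,(\la/x)^3)$. We estimate the terms $d\le\sqrt\la$ trivially and sum the others by parts, to get
\[
\Delta(\la)\ll\la^{3/2}+\la^2\log\la\ \sup_{x\ge\sqrt\la}\frac1x\Big|\sum_{d\le x}\mu(d)\Big| .
\]
Walfisz's bound $\sum_{d\le x}\mu(d)\ll x\exp(-c(\log x)^{3/5}(\log\log x)^{-1/5})$, see \cite{wal}, now gives the second estimate in (i). It also gives the first one if $\Theta=1$.

For $\si>2$ define
\[
Z(s)=\sum_{z\in\ZZ\setminus\{0\}}\|z\|^{-s},\qquad Y(s)=\sum_{v\in\PP}\|v\|^{-s}=\frac{Z(s)}{\zeta(s)} .
\]
Up to a change of variable, $Z$ is the Hlawka zeta function of $K$. We have
\begin{equation}\label{eq:Z}
\frac{Z(s)}{s(s+1)}=\int_{u_0}^\infty G(u)u^{-s-2}du=\frac{u_0^{2-s}\area K}{3(s-2)}+\int_{u_0}^\infty R(u)u^{-s-2}du .
\end{equation}
By Claim~\ref{cl:R}, this continues $Z$ to $\si>0$. The only pole there is $s=2$, with residue $2\area K$.

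\begin{lemma}\label{le:mean}
Fix $0<\si_0<1$ and let $T$ be large. Then $Z(s)\ll T^{2-\si_0}$ for $\si_0\le\si\le3$ and $T\le|t|\le2T$. On the line $\si=\si_0$,
\[
\int_{T\le|t|\le2T}\Big|\frac{Z(s)}{s(s+1)}\Big|\,dt\ll T^{1/2-\si_0}.
\]
\end{lemma}

\begin{proof}
Integrate by parts over $[u_0,T]$ in \eqref{eq:Z}. Since $R(u_0)=-u_0^3\area K/3$, the boundary term at $u_0$ cancels the first term of \eqref{eq:Z} up to $O(T^{-2})$. Thus
\[
\frac{Z(s)}{s(s+1)}=\int_T^\infty R(u)u^{-s-2}du+\frac1{s+1}\int_{u_0}^TR'(u)u^{-s-1}du+O(T^{-1-\si_0}).
\]
Claim~\ref{cl:R} gives the pointwise bound at once. On $\si=\si_0$, Plancherel's theorem shows that the two integrals have squared $L^2(dt)$-norms
\[
2\pi\int_T^\infty R(u)^2u^{-2\si_0-3}du\ll T^{-2\si_0},\qquad
2\pi\int_{u_0}^TR'(u)^2u^{-2\si_0-1}du\ll T^{2-2\si_0}.
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

We also need a local form of Littlewood's bound \cite[Theorem 14.2]{tit}.

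\begin{lemma}\label{le:lit}
Fix $\frac12\le\theta<1$ and $\de,\eps>0$, and let $|t|\ge3$. If $\zeta$ has no zero $\beta+i\gamma$ with $\beta>\theta$ and $|\gamma-t|\le2$, then $1/\zeta(\si+it)\ll|t|^\eps$ for $\si\ge\theta+\de$.
\end{lemma}

\begin{proof}
We may take $\de$ small and $\si\le2$. Consider discs centred at $2+it$. The Borel--Carath\'eodory inequality gives $\log\zeta\ll\log|t|$ on the disc of radius $2-\theta-\de/2$. On the disc of radius $1/2$ we have $\log\zeta\ll1$. By the three circles theorem, $\log\zeta=o(\log|t|)$ on the disc of radius $2-\theta-\de$.
\end{proof}

Now suppose $\Theta<\si_0<1$. In the formula
\[
F(\la)=\frac1{2\pi i}\int_{3-i\infty}^{3+i\infty}\frac{Z(s)}{\zeta(s)}\frac{\la^{s+1}}{s(s+1)}\,ds
\]
move the line of integration to $\si=\si_0$. By Lemmas~\ref{le:mean} and \ref{le:lit}, the horizontal segments contribute nothing in the limit. The new integral converges absolutely, because $\si_0>1/2$. The residue at $s=2$ is $\kappa\la^3/3$. Hence $\Delta(\la)\ll\la^{1+\si_0}$, and Theorem~\ref{th:main}(i) is proved.\qed

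\section{Poles near the critical line}\label{sec:poles}

\begin{lemma}\label{le:landau}
If $Y$ has a pole at $\beta+i\gamma$ with $0<\beta<1$, then $r_n(D)=\Omega_\pm(n^{(1+\beta)/2})$.
\end{lemma}

\begin{proof}
This is Landau's method; see \cite[Section 15.1]{mv}. For $u_1>0$ and $\si>2$, the integral $\int_{u_1}^\infty\Delta(u)u^{-s-2}du$ differs from
\[
\frac{Y(s)}{s(s+1)}-\frac\kappa{3(s-2)}
\]
by an entire function. The displayed function is regular at every real $s>0$. Suppose that $\Delta(u)\le\eps u^{1+\beta}$ for $u\ge u_1$. By Landau's theorem on Mellin transforms of non-negative functions,
\[
M(s)=\int_{u_1}^\infty(\eps u^{1+\beta}-\Delta(u))u^{-s-2}du
\]
converges for $\si>\beta$. So $|M(\si+i\gamma)|\le M(\si)=\eps/(\si-\beta)+O(1)$ as $\si\downarrow\beta$. If $\eps$ is small, this contradicts the pole. The same argument applies to $-\Delta$. Thus $\Delta(u)=\Omega_\pm(u^{1+\beta})$.

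By \eqref{eq:p}, $\Delta'(u)\ll u\log u$, while $\la_{n+1}-\la_n\ll1/\la_n$. So the oscillation persists along the sequence $\la_n$, and Theorem~\ref{th:two} transfers it to $r_n(D)$.
\end{proof}

Part (ii) of Theorem~\ref{th:main} follows from this lemma and the next proposition. Indeed, the poles of $Y$ in $0<\si<1$ are zeros of $\zeta$, so under the Riemann hypothesis they have real part exactly $1/2$.

\begin{prop}\label{pr:pole}
For every $D$ and every $0<\de<1/8$, the function $Y$ has a pole with $|\si-\frac12|\le\de$.
\end{prop}

The idea is that at height $T$ the series $Z$ is essentially a sum over $\|z\|\le T$. To the left of the critical line, division by $\zeta$ shortens such a sum by a factor $T$. Without poles, $Y$ would behave like a very short sum, and the positivity of its coefficients forbids this.

Fix a smooth $\psi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The proof of the following lemma is in the Appendix.

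\begin{lemma}\label{le:afe}
Fix $0<\eta<1$. Let $T$ be large, $\Lambda=T^{1+\eta}$, and
\[
Z_0(s)=\sum_{z\ne0}\psi(\|z\|/\Lambda)\|z\|^{-s}.
\]
Then $Z(s)=Z_0(s)+O(T^{1/2}\Lambda^{-\si}\log T)$ for $\frac14\le\si\le3$ and $T/2\le t\le2T$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr:pole}]
Call a zero $\beta+i\gamma$ of $\zeta$ with $\gamma>0$ \emph{remote} if $|\beta-\frac12|>\de$. By Carlson's density theorem \cite[Theorem 9.17]{tit} and the functional equation, there is $\eta\in(0,\frac1{10})$ such that only $O(H^{1-5\eta})$ remote zeros have $\gamma\le2H$. Let $H$ be large, put $X=H^{2\eta}$, and define
\[
I(t)=\sum_{v\in\PP}a_v\|v\|^{-it},\qquad a_v=\exp\Big(-\frac14\log^2\frac{\|v\|}X\Big).
\]

{\bf Step 1.} We find a suitable height at which $I$ is large. By \eqref{eq:p}, $\sum a_v\ll X^2$ and $\sum a_v^2\gg X^2$. The function $(1-|t|/H)_+$ has non-negative Fourier transform, so
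\[
2\int_0^H|I(t)|^2dt\ge\int_{-H}^H\Big(1-\frac{|t|}H\Big)|I(t)|^2dt\ge H\sum a_v^2\gg HX^2 .
\]
Since $I(t)\ll X^2$, it follows that $|I(t)|\gg X$ on a subset of $[0,H]$ of measure $\gg H/X^2=H^{1-4\eta}$. The points of $[0,H]$ that lie below $\sqrt H$, or within $3\log H$ of the ordinate of a remote zero, have measure $O(H^{1-5\eta}\log H)$. Hence there is $T\in[\sqrt H,H]$ such that
\begin{equation}\label{eq:big}
|I(T)|\gg X
\end{equation}
and no remote zero has $|\gamma-T|\le3\log H$. Note that $T^{2\eta}\le X\le T$.

{\bf Step 2.} Suppose that the proposition fails. Then $Y$ is regular for $\si>0$, $|t-T|\le3\log H$. We start from
\[
I(T)=\frac1{i\sqrt\pi}\int_{3-i\infty}^{3+i\infty}Y(s+iT)X^se^{s^2}ds .
\]
By Valiron's theorem \cite[Theorem 9.7]{tit}, there are $t_-,t_+\in[\log H,\log H+1]$ such that $1/\zeta\ll T^{O(1)}$ on the horizontal segments $\frac14\le\si\le3$ at heights $T-t_-$ and $T+t_+$. On these segments $Z\ll T^2$, by Lemma~\ref{le:mean}. The factor $e^{-\log^2H}$ is smaller than any fixed negative power of $T$. So Cauchy's theorem gives
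\begin{equation}\label{eq:I}
I(T)=\frac1{i\sqrt\pi}\int_{1/4-it_-}^{1/4+it_+}\frac{Z(s+iT)}{\zeta(s+iT)}X^se^{s^2}ds+O(1).
\end{equation}

{\bf Step 3.} Put $b=4/\eta$. On the rectangle $-b\le\si\le\frac14$, $-t_-\le t\le t_+$, the function $\zeta(s+iT)$ has no zero. The functional equation and Lemma~\ref{le:lit}, with $\theta=\frac12+\de$, show that there
\[
1/\zeta(s+iT)\ll T^{\si-1/2+\eta/8}.
\]
Write $Z=Z_0+(Z-Z_0)$ in \eqref{eq:I}. By Lemma~\ref{le:afe}, the second part contributes
\[
\ll T^{1/2-(1+\eta)/4}\log T\cdot T^{-1/4+\eta/8}X^{1/4}\ll X^{1/4}.
\]
The function $Z_0$ is entire, and $Z_0(s+iT)\ll\Lambda^{2+b}$ on the rectangle. In the first part we may therefore move the segment to $\si=-b$. The horizontal sides contribute $O(1)$, and the left side contributes
\[
\ll\Lambda^{2+b}T^{-b}X^{-b}\le T^{4+b\eta-2b\eta}=1 .
\]
Thus $I(T)\ll X^{1/4}$. For large $H$ this contradicts \eqref{eq:big}.
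\end{proof}

\section{Proof of Theorem~\ref{th:most}}

Write $Z_D$ for the function $Z$ of the body $K$ obtained from $D$. If $Z_D(\rho)\ne0$, then $\rho$ is a pole of $Y$ and Lemma~\ref{le:landau} applies. For the square, $Z_D(s)=8\zeta(s-1)$, which has no zero in $0<\si<1$. The bodies $D$ form a locally compact space, and $\zeta$ has countably many zeros. By Baire's theorem, it suffices to show that $\{D:Z_D(\rho)\ne0\}$ is open and dense for each fixed nontrivial zero $\rho$. The equivalence with the Riemann hypothesis then follows from Theorem~\ref{th:main}(i).

Let $w(u)=\psi(u)-\psi(2u)$, which is supported in $[\frac12,2]$. For $\si>2$ put
\begin{equation}\label{eq:m}
m(s)=\int_0^\infty(1-\psi(u))u^{1-s}du=-\frac1{s-2}\int_1^2\psi'(u)u^{2-s}du .
\end{equation}
The last expression continues $m$ to all $s\ne2$. For $\si>2$, a dyadic partition of unity gives
\begin{equation}\label{eq:dy}
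Z_D(s)=\sum_{U=1,2,4,\dots}\disc\big(w(|x|/U)\|x\|^{-s}\big)+2^{s-2}m(s)\int_0^{2\pi}\|\omega\|^{-s}d\varphi .
\end{equation}
Along any line, the derivative of the norm is monotone and bounded by $d_2$. So the derivative of $w(|x|/U)\|x\|^{-s}$ has variation $O(U^{-\si-1})$. By Lemma~\ref{le:trap}, the terms of the series are $O(U^{-\si})$, locally uniformly in $s$ and in $K$. Hence \eqref{eq:dy} holds for $\si>0$, $s\ne2$.

The vector $p$ of Proposition~\ref{pr:K} is a non-degenerate critical point, so it depends continuously on $D$. By \eqref{eq:dy}, so does $Z_D(\rho)$. This proves openness.

For density, let $D_\tau$ be the unit ball of $(1-\tau)\|x\|_D+\tau|x|_\infty$, where $0\le\tau\le1$. By the analytic implicit function theorem, the corresponding vector $p(\tau)$ extends holomorphically to a complex neighbourhood of each $\tau_0\in[0,1]$. On a small such neighbourhood, consider
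\[
N_\tau(x)=(1-\tau)\|x\|_D+\tau|x|_\infty+p(\tau)\cdot x .
\]
It satisfies $\re N_\tau(x)\gg|x|$, it is uniformly Lipschitz, and its derivative along any line has variation $O(1)$. These are the only properties used in the bound $O(U^{-\si})$. So the series in \eqref{eq:dy}, with $N_\tau$ in place of the norm, converges uniformly in $\tau$.

Therefore $\tau\mapsto Z_{D_\tau}(\rho)$ is real-analytic on $[0,1]$. Its value at $\tau=1$ is $8\zeta(\rho-1)\ne0$, so it has only finitely many zeros. Since $D_\tau\to D$ as $\tau\to0$, density follows.\qed

\section{Two examples}\label{sec:ex}

{\bf The square.} Let $D=K=[-1,1]^2$ and let $k$ be an odd prime. The primitive vectors of norm $k$ are $(\pm k,j)$ and $(j,\pm k)$ with $0<|j|<k$. Take all primitive vectors of norm less than $k$, together with one of these two families. Either choice gives a set of $n$ shortest primitive vectors with sum zero, for the same $n\asymp k^2$. So both choices give minimizers.

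The horizontal width of a convex polygon is half the sum of the absolute values of the first coordinates of its edges. The widths of our two minimizers therefore differ by $k(k-1)$. However they are translated, one of them is at distance at least $k(k-1)/4\gg n$ from $n^{3/2}P$. This completes the proof of Theorem~\ref{th:P}.

\medskip
{\bf The disc.} Here $Z(s)=4\zeta(s/2)L(s/2,\chi_{-4})$. By the Bohr--Landau theorem for $\zeta$ and for $L(s,\chi_{-4})$, and the functional equations, $Z$ has $o(T)$ zeros with $\si=\frac12$ and $0<t\le T$. By the theorem of Hardy and Littlewood \cite[Chapter X]{tit}, $\zeta$ has $\gg T$ distinct zeros there. So $Y$ has a pole on the critical line (compare \cite{now}), and the remainder in Jarn\'{\i}k's original problem is $\Omega_\pm(n^{3/4})$ unconditionally. By Lemma~\ref{le:landau}, the bound $O(n^{3/4})$ would imply that $\zeta(\rho/2)L(\rho/2,\chi_{-4})=0$ for every zero $\rho$ of $\zeta$ with $\re\rho>\frac12$.

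\section{Appendix}

We prove Lemma~\ref{le:afe}. Throughout, $\frac14\le\si\le3$ and $T/2\le t\le2T$. For $U\ge\Lambda$ put $g(u)=w(u/U)u^{-s}$ and $f_U(x)=g(\|x\|)$, with $w$ as in \eqref{eq:dy}.

\begin{cl}\label{cl:four}
For $|\xi|\ge1$ we have $\int f_U(x)e^{-i\xi\cdot x}dx\ll|\xi|^{-2}T^{1/2}U^{-\si}$.
\end{cl}

\begin{proof}
Let $A(y)$ be the length of the chord $\{x\in K:x\cdot\xi=y|\xi|\}$, and let $J(y)=\int g'(u)e^{-iuy}du$. Since $f_U=-\int g'(u){\bf 1}_{uK}\,du$,
\begin{equation}\label{eq:J}
\int f_U(x)e^{-i\xi\cdot x}dx=\int A(y)J''(|\xi|y)\,dy .
\end{equation}
Fix $r>0$ with $2rB\subset K$. We need two bounds on $J$.

First, $g'(u)u^{it}$ has supremum and total variation $O(TU^{-\si-1})$. On its support, the phase $t\log u+uy$ has second derivative of size $T/U^2$. Van der Corput's second derivative test gives
\begin{equation}\label{eq:J1}
J(y)\ll T^{1/2}U^{-\si}\qquad\text{for all real }y .
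\end{equation}
Second, let $|y|\ge r$ and $j\in\{0,1,2\}$. Integrating by parts $N$ times gives $J^{(j)}(y)\ll U^{j+1-\si}(T/U)^{N+1}|y|^{-N}$. Since $T/U\le U^{-\eta/2}$, a large fixed $N$ yields
\begin{equation}\label{eq:J2}
J^{(j)}(y)\ll U^{-\si}|y|^{-2}.
\end{equation}

The function $A$ is bounded and has bounded support. By \eqref{eq:J2}, the range $|y|\ge r$ contributes $O(U^{-\si}|\xi|^{-2})$ to \eqref{eq:J}. On $[-2r,2r]$ the function $A$ is concave, so on $[-r,r]$ its derivative is monotone and $O(1)$, uniformly in $\xi$. Integrate by parts twice over $[-r,r]$. The boundary terms are $O(U^{-\si}|\xi|^{-2})$ by \eqref{eq:J2}. What remains is
\[
|\xi|^{-2}\int_{-r}^rJ(|\xi|y)\,dA'(y),
\]
and \eqref{eq:J1} applies.
\end{proof}

Choose a Schwartz function $\phi\ge0$ on $\RR$ with integral $1$ and with Fourier transform of compact support. Put $\phi_U(x)=U^4\phi(U^2x)$. The function $f_U$ has Lipschitz constant $O(U^{-\si})$, and every translate of its support contains $O(U^2)$ lattice points. Hence
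\[
\disc(f_U)-\disc(f_U*\phi_U)\ll U^{2-\si}\int|y|\phi_U(y)\,dy\ll U^{-\si}.
\]
Poisson summation for $f_U*\phi_U$ and Claim~\ref{cl:four} now give
\begin{equation}\label{eq:discU}
\disc(f_U)\ll T^{1/2}U^{-\si}\sum_{k\in\ZZ,\ 0<|k|\ll U^2}|k|^{-2}\ll T^{1/2}U^{-\si}\log U .
\end{equation}

For $\si>2$, the identity $1-\psi(u/\Lambda)=\sum_{j\ge1}w(u/(2^j\Lambda))$ shows that
\[
Z(s)-Z_0(s)=\sum_{j\ge1}\disc(f_{2^j\Lambda})+2\Lambda^{2-s}m(s)\area K .
\]
By \eqref{eq:discU}, the series converges uniformly on our rectangle, so the identity holds on all of it. The sum of the series is $O(T^{1/2}\Lambda^{-\si}\log T)$. Repeated integration by parts in \eqref{eq:m} gives $m(s)\ll T^{-4}$, so the last term is $O(\Lambda^{-\si})$.\qed

\end{document}
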